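\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Roseman moves needed for a given surface-link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two diagrams of a surface-link are related by seven types of Roseman moves. For every surface-link we determine which sets of types can be dispensed with, and we show that moves from any other set are needed arbitrarily many times. The move creating two triple points is needed for every surface-link, even between diagrams with the same number of triple points. The tetrahedral move is needed if and only if the group of the surface-link is not cyclic, and the saddle move is needed if and only if the surface is disconnected. In particular, four types suffice for the trivial $2$-knot. This settles the problems posed by Kawamura, Oshiro and Tanaka, one of them in the negative.
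\end{abstract}

\maketitle

\section{Introduction}

A \emph{surface-link} $F$ is a closed surface smoothly embedded in $\R^4$, considered up to isotopy. It may be disconnected or non-orientable. Its \emph{group} is $G(F)=\pi_1(\R^4\setminus F)$. Let $\pi\colon\R^4\to\R^3$ forget the last coordinate, which we call the \emph{height}. Generically, the singularities of $\pi(F)$ are double curves, triple points and branch points. Recording which side is higher along each double curve gives a \emph{diagram} of $F$. Cutting the lower side along the double curves divides the diagram into \emph{sheets}.

Roseman \cite{Ros} showed that any two diagrams of $F$ are related by ambient isotopies of $\R^3$ and seven types of local moves; see also \cite{CS}. We use the names of \cite{KOT}. In each of the following models, the move occurs as $t$ passes through $0$.
\begin{center}
\begin{tabular}{lll}
$D1$, $D2$ & birth of a circle; saddle & $x_3=0$, \ $x_3=x_1^2\pm x_2^2-t$\\
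$B1$, $B2$ & birth of an arc; cut & $(u,\,v^2,\,v(v^2\pm u^2-t))$\\
$T1$ & birth of two triple points & $x_1=0$, \ $x_2=0$, \ $x_1+x_2=x_3^2-t$\\
$T2$ & tetrahedral move & $x_1=0$, \ $x_2=0$, \ $x_3=0$, \ $x_1+x_2+x_3=t$\\
$BT$ & branch point through a sheet & $(u,v^2,uv)$, \ $x_1+x_2=t$
\end{tabular}
\end{center}

\subsection{Problem}
As local moves, $B1$ is a composite of moves of types $B2$ and $D1$ \cite{Kaw}, and $B2$ is a composite of moves of types $B1$ and $D2$ \cite{HN,Yas}. Kawamura \cite{Kaw} proved that none of the remaining five types is a local consequence of the other six. This leaves open which types are needed when the surface-link is fixed and the moves may be made anywhere.

Let $S$ be a set of types. For diagrams $D$ and $D'$ of $F$, let $d_S(D,D')$ be the least number of moves with type in $S$ in a sequence of Roseman moves from $D$ to $D'$. Following \cite{KOT}, the pair is \emph{$S$-dependent} if $d_S(D,D')>0$. We consider \cite[Problem~1.3]{KOT} for each surface-link separately. (Numbers in \cite{KOT} refer to its arXiv version.)

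\begin{problem}\label{prob}
Given $F$, for which sets $S$ does $F$ have an $S$-dependent pair of diagrams? How large can $d_S$ be?
\end{problem}

For classical knots, every knot type needs each of the three Reidemeister moves, by work of \"Ostlund \cite{Ost} and Hagge \cite{Hag}. For surfaces, the moves involving branch points were studied in \cite{Sat,OT,TT}. Jab{\l}onowski \cite{Jab} found a $\{T1,T2,BT\}$-dependent pair of diagrams without triple points. Kawamura, Oshiro and Tanaka \cite{KOT} proved that every diagram belongs to a $\{T1,T2\}$-dependent pair with equal numbers of triple points, and they found a $\{T2\}$-dependent pair for the $3$-twist-spun trefoil. They asked whether every diagram belongs to a $\{T2\}$-dependent pair, whether $\{T1\}$-dependent pairs exist with at most two components, and whether every diagram belongs to a $\{T1\}$-dependent pair \cite[Problems~1.6--1.8]{KOT}.

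\subsection{Results}
We solve Problem~\ref{prob} completely. Let $\mathcal U(F)$ be the list
\[
\{T1\},\quad \{BT\},\quad \{D1\},\quad \{B1,B2\},\quad \{B2,D2\},
\]
with $\{T2\}$ added if $G(F)$ is not cyclic, and $\{D2\}$ added if $F$ is disconnected.

\begin{theorem}\label{thm:main}
Let $F$ be a surface-link.
\begin{enumerate}
\item For every diagram $D$ of $F$ and every $n$, there is a diagram $D'$ of $F$ such that $d_S(D,D')\ge n$ for all $S\in\mathcal U(F)$ simultaneously.
\item If $S$ contains no member of $\mathcal U(F)$, then any two diagrams of $F$ are related by moves whose types are not in $S$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Exactly two minimal sets of types suffice to relate all diagrams of $F$. If $G(F)$ is cyclic, they are
\[
\{B2,D1,T1,BT\}\quad\text{and}\quad\{B1,D1,D2,T1,BT\}.
\]
If $G(F)$ is not cyclic, $T2$ must be added to both. If $F$ is disconnected, $D2$ must also be added to the first.
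\end{corollary}

Most of the work concerns three types. Section~\ref{sec:T1} strengthens \cite[Theorem~1.4]{KOT} and answers both questions about $T1$ affirmatively.

\begin{theorem}\label{thm:T1}
For every diagram $D$ of any surface-link and every $n$, there is a diagram $D'$ of the same surface-link, with the same numbers of triple points and of branch points as $D$, such that $d_{\{T1\}}(D,D')\ge n$.
\end{theorem}

Section~\ref{sec:T2} shows that the question about $T2$ has a negative answer, and identifies the exceptions.

\begin{theorem}\label{thm:T2}
If $G(F)$ is not cyclic, then $d_{\{T2\}}(D,\cdot)$ is unbounded for every diagram $D$ of $F$. If $G(F)$ is cyclic, then any two diagrams of $F$ are related without $T2$-moves.
\end{theorem}

Section~\ref{sec:D2} treats the saddle move.

\begin{theorem}\label{thm:D2}
If $F$ is disconnected, then $d_{\{D2\}}(D,\cdot)$ is unbounded for every diagram $D$ of $F$. If $F$ is connected, then every $D2$-move is a composite of moves of types $B1$, $B2$, $D1$, $T1$ and $BT$.
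\end{theorem}

The sequences replacing $T2$ and $D2$ leave the ball of the original move, so there is no conflict with \cite{Kaw}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rest}. We do not know the answer to the following question.

\begin{problem}
If $G(F)$ is not cyclic, does every diagram of $F$ belong to a $\{T2\}$-dependent pair with equal numbers of triple points?
\end{problem}

\section{Operations on diagrams}\label{sec:op}

Double curves are understood to continue straight through triple points. At a triple point there are a bottom, a middle and a top disk. We call the three double curves through it the \emph{bm-}, \emph{mt-} and \emph{bt-curves}, according to the disks containing them. A direction in $\R^4$ is \emph{vertical} if it lies in $\ker\pi$, and \emph{horizontal} if it is orthogonal to $\ker\pi$.

\subsection{Generic isotopies}
We use Roseman's theorem in the following form \cite{Ros,CS}. An isotopy between surfaces with generic projections can be $C^\infty$-approximated, relative to its ends, by one whose projections are generic except at finitely many times. At each of these times a Roseman move occurs, and it has type $T2$ only if the projection has a quadruple point.

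\begin{lemma}\label{lem:three}
Let $F_t$ be an isotopy between surfaces with generic projections. Suppose that each $\pi|_{F_t}$ is an immersion away from branch points, and that every point of $\R^3$ has at most three preimages in $F_t$, a branch point being counted twice. Then the diagrams of $F_0$ and $F_1$ are related without $T2$-moves.
\end{lemma}

\begin{proof}
Small perturbations of the map are locally injective near an immersion point and locally at most two-to-one near a branch point. By compactness, nearby isotopies have no quadruple points.
\end{proof}

\subsection{Cross-sections}\label{ssec:cross}
A \emph{cross-section} is a disk $P$ smoothly embedded in $\R^3$ and transverse to $D$. It cuts out a tangle diagram $T$, and $D$ is the product $T\times[-1,1]$ near $P$. Given a Reidemeister move $T\to T'$, we may replace this product by the motion picture $T\to T'\to T$. The cross-section becomes $T'$, and $D$ changes by one Roseman move:
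\[
\mathrm{I}^+\leadsto B1,\qquad \mathrm{I}^-\leadsto B2,\qquad
\mathrm{II}^+\leadsto D1,\qquad \mathrm{II}^-\leadsto D2,\qquad \mathrm{III}\leadsto T1 .
\]
Here $+$ means that crossings are created and $-$ that they are removed. Every $D2$-move arises in this way. We call the result of $\mathrm I^+$ on a flat sheet a \emph{lump}.

\subsection{Fingers and attached spheres}\label{ssec:attach}
Pushing a thin finger along an arc that crosses $D$ transversally at regular points is a sequence of $D1$-moves. At each crossing the finger may pass over or under.

Let $B$ be a ball in the unbounded region of $D$. Let $\Lambda=\Sigma_1\cup\dots\cup\Sigma_k$ be a union of unknotted $2$-spheres with generic projection, lying in disjoint slabs $B\times I_1,\dots,B\times I_k$ of increasing height. Assume that each $\Sigma_i$ borders the unbounded region of the diagram of $\Lambda$; this can be arranged with a finger. Choose arcs $\kappa_i$ from $\Sigma_i$ to $F$ whose projections are embedded and disjoint, leave $B$ through that region, and then cross $D$ transversally at regular points. To \emph{attach} $\Lambda$ is to join each $\Sigma_i$ to $F$ by a thin tube along $\kappa_i$.

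The resulting surface is isotopic to $F$, by an isotopy supported near $B\times\R$ and the arcs. The singular set of its diagram consists of those of $D$ and $\Lambda$, together with some circles without triple points.

\section{$\{T1\}$-dependent diagram pairs}\label{sec:T1}

We start from the non-distributive colorings of \cite{KOT} and impose a condition at the triple points which makes them survive $T2$-moves.

\subsection{Tame colorings}
In this section an \emph{algebra} is a set $\Omega$ with a binary operation satisfying
\[
x*x=x,\qquad (x*y)*y=x .
\]
A \emph{coloring} of $D$ assigns an element of $\Omega$ to each sheet, so that the two under-sheets along a double curve have colors $x$ and $x*y$, where $y$ is the color of the over-sheet. The curve is \emph{monochrome} at a point if $x=y$ there. A coloring is \emph{tame} if, near every triple point, the bm-curve or the mt-curve is monochrome. It does not matter on which side of the triple point this is tested, since $x\mapsto x*y$ is a bijection. The image of a tame coloring under a homomorphism is tame.

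\begin{lemma}\label{lem:tame}
Let $D'$ be obtained from $D$ by one Roseman move, and fix a tame $\Omega$-coloring of $D$.
\begin{enumerate}
\item If the move is not of type $T1$, then a unique tame coloring of $D'$ agrees with the given one outside the ball of the move.
\item If it is of type $T1$, the same holds after passing to a quotient of $\Omega$ by at most one relation.
\end{enumerate}
One of the two colorings is constant if and only if the other is.
\end{lemma}

\begin{proof}
In each model the colors in the ball are computed from those on its boundary. This gives uniqueness and the last assertion. For $B1$, $B2$, $D1$ and $D2$, existence follows from the two identities as in \cite[Section~2]{KOT}, and no triple point is involved.

Consider $BT$. If the plane is the higher surface and has color $y$, then the other surface has colors $x$ and $x*y$ on the two sides of the plane. If the plane is lower, then the other surface has one color $y$, and the pieces of the plane are colored alternately by $x$ and $x*y$. These descriptions hold before and after the move. The curve ending at the branch point is monochrome, and it is the bm- or mt-curve of the triple point.

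For $T1$ and $T2$, call the disks $H_1,H_2,\dots$ in order of increasing height. The moves do not affect the division of $H_2,H_3,\dots$ into sheets. The following two ways of coloring $H_1$ make sense on both sides of the move and agree on the boundary.
\begin{itemize}
\item[(A)] If all the other disks have one color $y$, color the pieces of $H_1$ alternately by $x$ and $x*y$.
\item[(B)] Give each piece of $H_1$ the color of the piece of $H_2$ lying on the same sides of the higher disks.
\end{itemize}
The color of one piece of $H_1$ determines the others. So a coloring has the form (B) as soon as $H_1\cap H_2$ is monochrome at one point.

Consider $T2$, and name double curves and triple points by the indices of their disks. If $H_2,H_3,H_4$ have one color, we are in case (A), and the new coloring is tame. Otherwise, tameness at $234$ shows that exactly one of the curves $23$ and $34$ is monochrome. If it is $23$, then $24$ is not monochrome, and tameness at $124$ gives (B). If it is $34$, then tameness at $123$ gives (B). After the move, the coloring (B) is tame at $123$ and $124$ because $12$ is monochrome. It is tame at $234$ as before. It is tame at $134$ because $13$ is monochrome in the first case and $34$ is monochrome in the second.

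If a $T1$-move deletes two triple points, tameness gives (A) or (B), so the coloring persists. If it creates them, impose the relation that one piece of $H_2$ has the color of $H_3$. We are then in case (A).
\end{proof}

\subsection{Adding relations}
To count $T1$-moves, we must show that a few relations cannot destroy many colorings. The next argument is in the spirit of Evans' normal form theorem \cite{Eva} and Stallings' foldings \cite{Sta}.

\begin{lemma}\label{lem:fold}
Let $\Omega$ be presented by a finite set $V$ and finitely many equations $x*y=z$ with $x,y,z\in V$. Let $\overline\Omega$ be a quotient of $\Omega$ by $k$ further relations. Then there is a set $R$ of at most $k$ relations $x=y$, with $x,y\in V$, such that any two elements of $V$ which are equal in $\overline\Omega$ are equal in $\Omega/R$.
\end{lemma}

\begin{proof}
Call the given letters and equations \emph{old}. For each product occurring in the $k$ relations, introduce a \emph{new} letter $z$ and a new equation $x*y=z$ defining it. Order the letters so that the old ones come first and $x,y$ precede $z$ in each new equation. We obtain $p$ new letters and $p$ new equations, and the $k$ relations become identifications of letters. Regard $x*y=z$ and $z*y=x$ as the same equation.

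Make the $k$ identifications. Then repeat the following steps on classes of letters for as long as possible.
\begin{itemize}
\item Given two equations $x*y=z$ and $x*y=z'$, identify $z$ with $z'$ and discard one of the equations, a new one if possible.
\item Given an equation $x*x=z$, identify $z$ with $x$ and discard the equation.
\end{itemize}
The process ends, since every step discards an equation. On the final set $W$ of classes, put $x*y=z$ if this equation remains, and $x*y=x$ if no remaining equation prescribes the product. This makes $W$ an algebra in which all the original equations and identifications hold. Hence letters that are equal in $\overline\Omega$ lie in the same class.

Suppose that $q$ new equations remain and that $r$ classes contain no old letter. We claim that $r\le q$. Order the classes by their first letters. If $z$ is the first letter of a class without old letters, its defining equation gives $[x]*[y]=[z]$ in $W$, where $[x]$ and $[y]$ precede $[z]$. Since $[z]\ne[x]$, this is a remaining equation. It is new, and $[z]$ is the last of its three classes. Different classes $[z]$ thus give different equations, which proves the claim.

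Call a step \emph{paid} if it is one of the $k$ initial identifications or discards a new equation. There are $k+p-q$ paid steps. Unpaid steps involve only old equations. The number of classes without old letters falls from $p$ to $r$, and this accounts for $p-r$ paid steps. So at most $k+r-q\le k$ paid steps merge two classes that both contain old letters. For each of these steps, put in $R$ a relation between an old letter from each class. By induction over all steps, old letters in the same class are equal in $\Omega/R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:T1}}
We use the algebra $X=\{0,1,2\}$ of \cite{KOT,CG}, in which
\[
x*0=x,\qquad 0*1=2,\quad 2*1=0,\qquad 0*2=1,\quad 1*2=0 .
\]
As in \cite{KOT}, we spin an unknotted tangle with a non-constant coloring. A braid generator acts on two adjacent colors by $(x,y)\mapsto(y,x*y)$. Reading $\beta=\sigma_1\sigma_2\sigma_1\sigma_2^{-1}$ from left to right gives
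\[
(1,0,1)\mapsto(0,1,1)\mapsto(0,1,1)\mapsto(1,2,1)\mapsto(1,0,2).
\]
Closing the first two strands therefore gives a colored diagram of an arc. The arc is unknotted, since $\beta=\sigma_2\sigma_1$ in the braid group. Spin it about an axis through the end colored $2$. We obtain a diagram $\Theta$ of an unknotted disk without triple points or branch points. It has a non-constant $X$-coloring with color $1$ on the boundary.

Theorem~\ref{thm:T1} follows from the next proposition with $D^*=D$.

\begin{proposition}\label{prop:T1}
Let $D$ and $D^*$ be diagrams of $F$, and let $m$ be the number of sheets of $D$. Replace $n$ small flat disks of $D^*$ by copies of $\Theta$ to obtain $D'$. Then $d_{\{T1\}}(D,D')\ge n/2-m+1$.
\end{proposition}

\begin{proof}
Let $\Omega$ have generators $o,x_1,y_1,\dots,x_n,y_n$, where each triple $(x_i,o,y_i)$ satisfies the multiplication table of $(0,1,2)$ in $X$. Color the $i$th copy of $\Theta$ by the $i$th triple, and color the rest of $D'$ by $o$. This coloring is tame.

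Take a sequence from $D'$ to $D$ with $k$ moves of type $T1$. By Lemma~\ref{lem:tame}, the coloring can be carried along it after at most $k$ relations are imposed. At most $m-1$ more relations make the coloring of $D$ constant. Then the coloring of $D'$ is constant too, so all generators have become equal. By Lemma~\ref{lem:fold}, they are equal in $\Omega/R$ for some set $R$ of at most $k+m-1$ identifications of generators.

If $n>2(k+m-1)$, there is an $i$ such that neither $x_i$ nor $y_i$ occurs in $R$. Sending $x_i$ to $0$, $y_i$ to $2$ and every other generator to $1$ then defines a homomorphism $\Omega/R\to X$ that separates $x_i$ from $o$. This is a contradiction.
\end{proof}

\begin{remark}
The two diagrams in \cite[Proposition~2.3]{KOT} have no triple points, so all their $X$-colorings are tame. They have $3$ and $7$ colorings. By Lemma~\ref{lem:tame}(1) they are $\{T1\}$-dependent, which answers \cite[Remark~2.4]{KOT}.
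\end{remark}

\section{$\{T2\}$-dependent diagram pairs}\label{sec:T2}

The lower bound below counts labeled triple points. It is a variant of the quandle chains of \cite{CJKLS}, which were used to detect moves in \cite{CESS,KOT}; compare \cite{KO} for non-orientable surfaces. The elimination of $T2$ rests on the principle that a tube can follow any homotopy of its core \cite{Boy}.

\subsection{The number $N(D)$}\label{ssec:N}
Let $E$ be the exterior of $F$, with a base point high above $F$. Let $A(F)$ be the set of homotopy classes of paths in $E$ from the base point to $\partial E$, the terminal point being free to move in $\partial E$. A \emph{cord} is a path in $E$ with both ends on $\partial E$. It is \emph{trivial} if it is homotopic, relative to its ends, into $\partial E$. Two paths from the base point to $\partial E$ have the same class if and only if the cord they form together is trivial.

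\begin{lemma}\label{lem:A}
If $G(F)$ is not cyclic, then $A(F)$ has at least two elements.
\end{lemma}

\begin{proof}
Otherwise $\partial E$ is connected and $\pi_1(\partial E)\to G(F)$ is onto. A meridian is a fiber of the circle bundle $\partial E\to F$. So it generates a normal subgroup of $\pi_1(\partial E)$, and hence of $G(F)$. Since it normally generates $G(F)$, this group is cyclic.
\end{proof}

The surface $F$ cuts the vertical line over a triple point $\tau$ into two rays and two segments. The upper ray defines an element $\operatorname{top}(\tau)\in A(F)$. We call $\tau$ \emph{essential} if both segments are non-trivial cords.

Color the regions of $D$ in checkerboard fashion, with the unbounded region white, and choose a white octant at $\tau$. The normals to the bottom, middle and top disks that point toward this octant form a basis of $\R^3$. Let $\varepsilon(\tau)=\pm1$ be its orientation. Another white octant differs by reversing two normals, so $\varepsilon(\tau)$ is well defined. Put
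\[
c(D)=\sum_{\tau\text{ essential}}\varepsilon(\tau)\operatorname{top}(\tau)\in\Z[A(F)],
\]
and let $N(D)$ be the sum of the absolute values of the coefficients of $c(D)$.

\begin{lemma}\label{lem:N}
A $T2$-move changes $N(D)$ by at most $8$, and the other moves preserve it.
\end{lemma}

\begin{proof}
A move is realized by a compactly supported isotopy lying over its ball. This isotopy identifies the two sets $A(F)$ and preserves the contribution of every triple point outside the ball.

The two triple points of a $T1$-move coalesce at $t=0$, so their rays and cords are homotopic. In the model, their signs are opposite. Hence they cancel. The triple point of a $BT$-move is joined to the branch point by its bm- or mt-curve. The corresponding cord shrinks to a point along this curve, so the triple point is not essential. A $T2$-move replaces four triple points by four others. The remaining moves involve no triple points.
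\end{proof}

\subsection{Non-cyclic groups}
The first half of Theorem~\ref{thm:T2} follows from Lemma~\ref{lem:N} and the next proposition.

\begin{proposition}\label{prop:N}
If $G(F)$ is not cyclic, then $N(D)$ can be made arbitrarily large by attaching spheres to $D$.
\end{proposition}

\begin{proof}
Choose $a\neq b$ in $A(F)$. Take round spheres $\Sigma_1,\Sigma_2,\Sigma_3$ at increasing constant heights whose projections have two triple points. These points are mirror images of each other, so we may name them $\tau$ and $\tau'$ with $\varepsilon(\tau)=-1$ and $\varepsilon(\tau')=1$. Add a higher round sphere $\Sigma_4$ whose projection is small and centered at $\tau$. This exchanges the colors around $\tau$, so that now $\varepsilon(\tau)=1$.

Attach $\Lambda=\Sigma_1\cup\dots\cup\Sigma_4$ as in Section~\ref{ssec:attach}. Consider the path that descends vertically over the unbounded region to the start of $\kappa_i$ and then follows $\kappa_i$. Choose the arcs so that these paths represent $a,b,a,b$ for $i=1,2,3,4$.

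One octant at $\tau'$ lies outside all four spheres. Descending over this octant, we reach $\Sigma_3,\Sigma_2,\Sigma_1$ along paths of classes $a,b,a$. Thus $\tau'$ is essential and $\operatorname{top}(\tau')=a$. The point $\tau$ contributes $0$ or $1$ to the coefficient of $a$. Every other new triple point lies on $\Sigma_4$ and has top class $b$. The old triple points are unaffected. So the coefficient of $a$ increases by at least one, and the construction can be repeated.
\end{proof}

\subsection{Cyclic groups}
Let $F$ have generic projection. Let $\Sigma$ be a round sphere at a constant height above $F$, such that $F\cup\Sigma$ has generic projection, and let $B_\Sigma$ be the flat $3$-ball it bounds.

A \emph{connecting path} runs from $\Sigma$ to a non-branch point of $F$ and is otherwise disjoint from $F\cup B_\Sigma$. We require it to begin and end with short horizontal segments whose projections are normal to the sheets. If such a path $\kappa$ is generic, we may join $\Sigma$ to $F$ by a thin tube whose meridian disks are horizontal and normal to $\pi\kappa$. Let $D(\kappa)$ be the resulting diagram.

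\begin{lemma}\label{lem:tube}
If $\kappa_0$ and $\kappa_1$ are homotopic through connecting paths, then, for sufficiently thin tubes, $D(\kappa_0)$ and $D(\kappa_1)$ are related without $T2$-moves.
\end{lemma}

\begin{proof}
Put the homotopy $\kappa_s$ in general position. It is a map of a square, so by counting dimensions we may assume the following for all $s$.
\begin{itemize}
\item The path $\kappa_s$ is embedded, and $\pi\kappa_s$ is an immersion.
\item The path $\pi\kappa_s$ misses the triple points and branch points of $\pi(F\cup\Sigma)$.
\item The path $\pi\kappa_s$ has at worst double points, and none of them lies on $\pi(F\cup\Sigma)$.
\end{itemize}
Thin tubes along the $\kappa_s$ then give an isotopy. A short piece of tube projects to an embedded cylinder. At an end, this cylinder forms an embedded surface with the sheet to which it is joined. So near a point of $\pi\kappa_s$ we see either two cylinders, or one cylinder and at most two other disks. By compactness, Lemma~\ref{lem:three} applies when the tubes are thin enough.
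\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:T2}]
Let $G(F)$ be cyclic. Then $F$ is connected, because $H_1(E;\Z/2)$ has one generator for each component, and $G(F)=H_1(E)$ is generated by a meridian. It suffices to replace a single $T2$-move $D\to D'$. Adding a lump to both diagrams away from the move, we may assume that $F$ has a branch point.

In the ball of the move, let $H_i=\{x_i=0\}$ for $i=1,2,3$, and let $H_4=\{x_1+x_2+x_3=1\}$. We may assume that $H_i$ has height $i$, and that $D'$ is obtained by pushing $H_4$ across the origin. Let $\Sigma$ be a round sphere above $F$ whose projection is small and centered at the origin.

\emph{Step 1.} Let $\kappa_0$ join $\Sigma$ to $H_4$ over the diagonal $x_1=x_2=x_3>0$. In $D(\kappa_0)$, the top disk is $H_4$ with a finger whose tip encloses the origin. It is isotopic to the top disk of $D'$ through embedded disks that miss the origin. By Lemma~\ref{lem:three}, $D'$ and $D(\kappa_0)$ are related without $T2$.

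\emph{Step 2.} Let $\Pi=\{x_1=x_2\}$. The circle $\pi(\Sigma)\cap H_3$ meets $\Pi$ at a point $x$ with $x_1>0$ and a point $x'$ with $x_1<0$. Let $\kappa_+$ be a connecting path from $\Sigma$ to $H_3$ whose projection is a short arc in $\Pi$, near $x$, on the side $x_3>0$. Let $\kappa_-$ be its mirror image on the side $x_3<0$. We claim that $\kappa_0$ is homotopic through connecting paths to one of $\kappa_\pm$.

Slide the end of $\kappa_0$ along $F$, avoiding branch points, to the common end point of $\kappa_\pm$. It arrives on one side of $H_3$; let $\kappa_1$ be the corresponding path $\kappa_\pm$. Slide the other end along $\Sigma$ to the start of $\kappa_1$. The two paths now differ by an element of $\pi_1(\R^4\setminus(F\cup B_\Sigma))=G(F)$, that is, by a power of a meridian.

This power can be removed by sliding the end around a branch point. Indeed, in the model $(u,v^2,uv,v)$ of $F$, the horizontal normal is $(-2v^2,-u,2v,0)$. In the normal coordinates $(x_2-x_4^2,\;x_3-x_1x_4)$ it equals $(-u,\,2v(1+v^2))$, which winds once around zero. So one circuit returns to the same side and changes the path by a meridian. This proves the claim. By Lemma~\ref{lem:tube}, $D(\kappa_0)$ and $D(\kappa_1)$ are related without $T2$.

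\emph{Step 3.} Work in a smaller ball that misses $H_4$. There $D(\kappa_1)$ consists of $H_1$, $H_2$, and a higher disk $C$ formed by $H_3$, $\Sigma$ and the tube. The cross-section of $C$ by $\Pi$ has just the two crossings $x$ and $x'$. The tube creates an empty monogon at $x$. Remove this monogon by $\mathrm I^-$, which is a $B2$-move, and call the new disk $C'$. It has no triple points, and its singular set meets $\Pi$ only at $x'$.

Translate $C'$ in the direction $(-1,-1,0)$, cutting off the translation near the boundary of the ball. Continue until the sphere and the tube lie in $\{x_1,x_2<0\}$. The line $L=H_1\cap H_2$ lies in $\Pi$, the translation preserves $\Pi$, and $x'$ moves away from $L$. So the singular set of $C'$ never meets $L$, and Lemma~\ref{lem:three} applies.

Now undo the $B2$-move. The sphere and the tube form a finger of $H_3$ that pierces $H_3$ and misses $H_1\cup H_2$. One $D1$-move and an ambient isotopy remove it, and we arrive at $D$.
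\end{proof}

\section{$\{D2\}$-dependent diagram pairs}\label{sec:D2}

\subsection{Odd double curves}
A closed double curve $\gamma$ is \emph{odd} if there is an odd number of triple points whose mt-curve is $\gamma$ and whose bt-curve is not $\gamma$. Let $o(D)$ be the number of odd curves. Let $o'(D)$ be the number of those whose two sheets belong to different components of $F$.

\begin{proposition}\label{prop:odd}
Only moves of types $B2$ and $D2$ change $o(D)$, only moves of type $D2$ change $o'(D)$, and each change is at most $2$. Attaching spheres makes $o(D)$ arbitrarily large. If $F$ is disconnected, the same holds for $o'(D)$.
\end{proposition}

\begin{proof}
The moves $T1$, $T2$ and $BT$ preserve the set of closed double curves. The two triple points of a $T1$-move lie on the same curves in the same roles. A $T2$-move preserves the curves and roles of its four triple points. At the triple point of a $BT$-move, either the mt- and bt-curves coincide (if the plane is higher), or the mt-curve ends at the branch point (if the plane is lower). So these moves preserve parities.

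The moves $B1$ and $D1$ create or delete an arc or an even curve. The moves $B2$ and $D2$ affect at most two closed curves on each side, and $B2$ affects only curves within one component of $F$. This proves the first sentence.

Let $\Sigma_1$ be a sphere with one lump, and take a small loop on $\Sigma_1$ around one branch point. The loop crosses the double arc once as the over-sheet and once as the under-sheet. Choose these crossings at different points of $\R^3$, so that an annular neighborhood $U_1$ of the loop projects injectively.

Move a copy of $\Sigma_1$ by an isotopy of $\R^3$ that rotates a tubular neighborhood of the projected loop through a right angle about its core. Place this copy $\Sigma_2$ in a higher slab and perturb it to be generic. The projections of $U_1$ and of its copy meet transversally in a closed double curve $\gamma$ close to the loop. Exactly one triple point has $\gamma$ as its mt-curve, namely the one where $U_1$ passes over another sheet of $\Sigma_1$. That sheet is not in $U_1$, so the bt-curve there is not $\gamma$. Thus $\gamma$ is odd.

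Attaching $\Sigma_1\cup\Sigma_2$ therefore increases $o(D)$. It increases $o'(D)$ if the two spheres are joined to different components.
\end{proof}

This proves the first half of Theorem~\ref{thm:D2}.

\subsection{Two relations among moves}
If $F$ is orientable, call a $D2$-move \emph{direct} or \emph{inverse} according to whether the co-orientations of the two disks agree or disagree at the point of tangency. The next lemma is a two-dimensional analog of a familiar relation among oriented Reidemeister moves; see \cite[Section~2]{Pol}.

\begin{lemma}\label{lem:inverse}
A direct $D2$-move is a composite of one inverse $D2$-move and moves of types $B1$, $T1$ and $BT$.
\end{lemma}

\begin{proof}
Take the plane $x_3=0$ together with the higher disk
\[
(u,v)\longmapsto\bigl(u,\ v(u^2+v^2-s),\ v^2-u^2+t\bigr),
\]
whose height increases with $v$. For $s=t=0$ the origin is the only non-generic point. So, for small $s$ and $t$, we may cut off the dependence on the parameters outside a neighborhood of the origin.

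The disk has a double arc $u^2+v^2=s$ when $s>0$. It is tangent to the plane when $t=0$. There are two triple points, given by $u^2=(s+t)/2$ and $v^2=(s-t)/2$, when $-s<t<s$. Hence a small loop around the origin of the $(s,t)$-plane gives, in order, the moves
\[
D2\ (s<0),\quad B1,\quad T1,\quad D2\ (s>0),\quad BT,\ BT,\quad B1 .
\]
The two $BT$-moves take place at $t=s$ in disjoint balls. For $s<0$ the disk is a graph over the plane, so the first move is the standard $D2$-move. The Jacobian of the first two coordinates at the point of tangency is $-s$. So one of the two $D2$-moves is direct and the other is inverse.
\end{proof}

Describe a $D2$-move as the move $\mathrm{II}^-$ in a small cross-section $P_0$. Let $a$ be the lower strand of the bigon, $b$ the upper strand, and $x$ one vertex. A \emph{ladder} for the move is a cross-section $P\supset P_0$ with the following properties.
\begin{itemize}
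\item Followed from $x$ away from the bigon, $a$ and $b$ join up to form a simple loop $\alpha$. It bounds a disk $\Delta\subset P$ opposite the bigon at $x$.
\item For some point $m\in\alpha$, the other strands meet $\Delta$ in disjoint arcs, called \emph{rungs}, each of which separates $x$ from $m$.
\item No rung passes both under the $a$-side and over the $b$-side of $\alpha$.
\end{itemize}

\begin{lemma}\label{lem:ladder}
A $D2$-move that has a ladder is a composite of moves of types $B1$, $B2$ and $T1$.
\end{lemma}

\begin{proof}
For a function $g$ on $[-1,1]^2$, consider the surface
\[
(u,v)\longmapsto\bigl(u,\ v^2,\ v\,g(u,v^2),\ v\bigr)\in\R^4,
\]
together with planes $x_2=c_i>0$ at constant heights different from $\pm\sqrt{c_i}$. Call this diagram $D_g$. The double curves of the first surface correspond to the zeros of $g$ in $\{x_2\ge0\}$.

A neighborhood of $\Delta\cup P_0$ has the form $D_g$, where $g$ depends only on $x_2$ and is negative exactly on a strip $y_1<x_2<y_2$, with $0<c_i<y_1$. The planes represent the rungs, and their heights can be chosen correctly by the last condition on a ladder. The $D2$-move replaces $g$ by a function $g'$ whose negative set is the strip cut in two. We may assume that $g=g'$ outside a small disk $Z$ across the strip.

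Let $\phi_t$ be a generic isotopy of the square, fixed near its boundary, that carries $Z$ into $\{x_2<0\}$. Then $g\phi_1^{-1}$ and $g'\phi_1^{-1}$ agree on $\{x_2\ge0\}$, so they define the same diagram. During the isotopy, neither function has a critical point on its zero set. The only non-generic events are simple tangencies of a zero set with a line $x_2=c_i$ or with the line $x_2=0$. The former are $T1$-moves, and the latter are $B1$- or $B2$-moves.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D2}}
It remains to treat a $D2$-move $D\to D'$ on a connected surface $F$. If $F$ is orientable, we may assume by Lemma~\ref{lem:inverse} that the move is inverse. Let it take place in $B_0=P_0\times[-1,1]$. We construct a ladder using moves of types $B1$, $D1$ and $T1$ outside $B_0$. These moves apply equally to $D$ and $D'$, so Lemma~\ref{lem:ladder} will complete the proof.

\emph{Step 1: an annulus.} Follow $a$ and $b$ from $x$ to $\partial P_0$, away from the bigon. Join the two ends by a simple arc in $F$ whose projection stays outside $B_0$. For a generic choice, the projection is embedded and misses the triple points and branch points. We obtain a simple closed curve $\alpha\subset\R^3$ with a corner at $x$.

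Let $U$ be the union of $P_0$ and the band of short segments normal to the sheet along the rest of $\alpha$. If $F$ is orientable, then $U$ is an annulus, since the move is inverse. If $F$ is non-orientable, we choose the arc so that $U$ is an annulus; rerouting it along an orientation-reversing loop adds a half twist modulo full twists.

\emph{Step 2: a disk.} We make $U$ unknotted and untwisted. The knot $\alpha$ can be unknotted by crossing changes outside $B_0$. Each of them pushes a short piece of $\alpha$ along an arc and across another piece of $\alpha$. We may take this arc to be normal to the sheets at its ends, and transverse to the diagram at regular points. Push a finger along it, through every sheet on the way including the last, and let $\alpha$ run over the tip of the finger. The two strands of $\alpha$ may wind around the finger as required. This realizes the crossing change by $D1$-moves.

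To correct the twisting, apply $\mathrm I^+$ to $\alpha$ within the band, which is a $B1$-move. Then reroute one passage of $\alpha$ through the new double arc slightly, so that $\alpha$ is embedded again. The knot type is unchanged, and the number of full twists of $U$ changes by $+1$ or $-1$, according to the direction of the rerouting.

Once $U$ is unknotted and untwisted, the component of $\partial U$ on the side of $\alpha$ opposite the bigon bounds a disk otherwise disjoint from $U\cup B_0$. Adding this disk to $U$ and perturbing it gives a cross-section $P$. In $P$, the loop $\alpha$ bounds a disk $\Delta$ opposite the bigon. From now on we use only the moves $\mathrm{II}^+$ and $\mathrm{III}$ in $P\setminus P_0$, which are of types $D1$ and $T1$.

\emph{Step 3: bringing $\alpha$ to the top.} We build rungs successively, starting next to $P_0$. Let $\Delta'$ be the part of $\Delta$ beyond the last rung constructed; initially it is $\Delta\setminus P_0$. Put $\alpha'=\alpha\cap\partial\Delta'$.

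Suppose that some strand passes over $\alpha'$. Let $z$ be the first such crossing, counted from the $a$-side, and let $c$ be its over-strand. If $z$ is immediately preceded by a crossing of $\alpha'$ over a strand $c'$, push $c$ over $c'$ by $\mathrm{II}^+$. Then interchange the two crossings on $\alpha'$ by $\mathrm{III}$. This is allowed because $c$ is the highest of the three strands. After repetition, $z$ is the first crossing on $\alpha'$.

Now push a finger of $c$ from just inside $\Delta'$, along the last rung (or along $\partial P_0$), and under the $b$-side of $\alpha$. This move $\mathrm{II}^+$ produces a new rung, which passes over the $a$-side and under the $b$-side. The new arc $\alpha'$ passes under one strand fewer. By induction we may assume that $\alpha'$ is the over-strand at all its crossings.

\emph{Step 4: straightening the rest.} Identify $\Delta'$ with a rectangle whose left, bottom and right sides form $\alpha'$, with no crossings on the bottom side. We may assume that the left-to-right coordinate has finitely many local extrema on the strands inside, at distinct generic levels. From each local maximum, push a thin finger straight to the right, over all strands on the way and under $\alpha'$. From each local minimum, push one to the left in the same manner. These are moves $\mathrm{II}^+$.

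The tangle in $\Delta'$ is now a braid running from left to right. Its leftmost crossing forms an empty triangle with $\alpha'$. Since $\alpha'$ lies over both strands, a move $\mathrm{III}$ takes this crossing out of $\Delta'$. After all crossings have been removed in this way, the strands are rungs passing under $\alpha$ at both ends. Thus $P$ is a ladder. \qed

\section{$\{D1\}$- and $\{BT\}$-dependent diagram pairs}\label{sec:rest}

\subsection{The regions of a diagram}
Let $Y$ be a space with the homotopy type of a finite complex. A class $\chi\in H^1(Y;\Z/2)$ defines a local system $\F_3^\chi$ on which loops act by $\pm1$. Put
\[
h(\chi)=\dim H_2(Y;\F_3^\chi),\qquad
\psi(Y)=\min_V\Bigl(\operatorname{codim}V+\max_{\chi\in V}h(\chi)\Bigr),
\]
where $V$ ranges over the linear subspaces of $H^1(Y;\Z/2)$. Let $\psi(D)$ be the value of $\psi$ on $\R^3\setminus\pi(F)$.

\begin{proposition}\label{prop:D1}
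A $D1$-move changes $\psi(D)$ by at most one, and the other moves preserve it. Starting from any diagram, $n$ suitable $D1$-moves give a diagram with $\psi\ge n$.
\end{proposition}

\begin{proof}
Suppose that $Y'$ is obtained from $Y$ by attaching a cell of dimension $0$ or $1$. Then $H^1(Y';\Z/2)\to H^1(Y;\Z/2)$ is onto and preserves $h$. Taking images and preimages of subspaces gives $\psi(Y')=\psi(Y)$. For a $2$-cell, the restriction map is injective, its image has codimension at most one, and it changes $h$ by at most one. Taking images and preimages now gives $|\psi(Y')-\psi(Y)|\le1$.

Let $B$ be the ball of a move, and let $Y_0$ be the part of $\R^3\setminus\pi(F)$ outside the interior of $B$. In every model other than $D1$, and on both sides of the move, the components of $B\setminus\pi(F)$ and of $\partial B\setminus\pi(F)$ are contractible. So, up to homotopy, both complements are obtained from $Y_0$ by attaching $0$- and $1$-cells. For $D1$, one component of $\partial B\setminus\pi(F)$ is an annulus. Up to homotopy, the complement is $Y_0$ with a $2$-cell attached before the circle is born, and $Y_0$ with an isolated point added afterwards. This proves the first sentence.

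Near a regular point, push a finger along an arc knotted as a trefoil and then back through the same sheet. This is one $D1$-move. Up to homotopy, it adds an isolated point to the complement and wedges on a trefoil exterior $K$. The space $K$ is homotopy equivalent to the presentation complex of $\langle x,y\mid xyx=yxy\rangle$. The abelianized Fox derivatives of the relation are $\pm(1-t+t^2)$, which vanish at $t=-1$ in $\F_3$. So $h=1$ for the non-zero class in $H^1(K;\Z/2)$.

After $n$ such moves, $H^1$ has a summand $(\Z/2)^n$, and $h(\chi)$ is at least the number of non-zero coordinates of $\chi$ in this summand. A subspace of codimension $k$ projects to a subspace of $(\Z/2)^n$ of dimension at least $n-k$. The sum of the vectors in a reduced echelon basis of this projection has at least $n-k$ non-zero coordinates. Hence $\psi\ge n$.
\end{proof}

\subsection{Signs of triple points}
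Let $e(D)=\sum_\tau\varepsilon(\tau)$, where the sum is over all triple points and the signs are those of Section~\ref{ssec:N}.

\begin{proposition}\label{prop:BT}
A $BT$-move changes $e(D)$ by one, and the other moves preserve it. Attaching spheres makes $|e(D)|$ arbitrarily large without changing $N(D)$.
\end{proposition}

\begin{proof}
The two signs in a $T1$-move are opposite. On either side of a $T2$-move, the inward normals $\nu_1,\dots,\nu_4$ of the tetrahedron satisfy a linear relation with positive coefficients. So the determinants obtained by omitting $\nu_1,\dots,\nu_4$ in turn have alternating signs, and the four signs sum to zero. A $BT$-move creates or deletes one triple point.

Let $\Sigma_1$ be a sphere with a lump. Let $\Sigma_2$ be a higher round sphere whose projection is small and centered at one branch point. Their diagram has exactly one triple point. It is not essential, since its bm-curve runs directly to the branch point. Attaching $n$ translated copies changes $e(D)$ by $\pm n$ and preserves $N(D)$.
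\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(1) Starting from $D$, perform the following operations in order, each sufficiently many times.
\begin{enumerate}
\item[(a)] Attach spheres to make $o$ large, and $o'$ too if $F$ is disconnected (Proposition~\ref{prop:odd}).
\item[(b)] If $G(F)$ is not cyclic, attach spheres to make $N$ large (Proposition~\ref{prop:N}).
\item[(c)] Attach spheres to make $|e|$ large (Proposition~\ref{prop:BT}).
\item[(d)] Add lumps to make the number of branch points large.
\item[(e)] Insert copies of $\Theta$ (Proposition~\ref{prop:T1}).
\item[(f)] Make $\psi$ large by $D1$-moves (Proposition~\ref{prop:D1}).
\end{enumerate}
Operations (b)--(e) preserve the existing closed double curves and their parities. Operations (c)--(e) preserve $N$, operations (d) and (e) preserve $e$, and operation (e) preserves the number of branch points. This number changes only under $B1$ and $B2$, and then by two.

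By Lemma~\ref{lem:N} and the cited propositions, after (e) we have $d_S\ge n$ for every $S\in\mathcal U(F)$ other than $\{D1\}$. Operation (f) consists of $D1$-moves, so it leaves these distances unchanged, and it makes $d_{\{D1\}}\ge n$.

(2) The hypothesis implies that $S\subset\{B1,D2,T2\}$ or $S\subset\{B2,T2\}$. Take any sequence of Roseman moves between the two diagrams. If $T2\in S$, then $G(F)$ is cyclic, and Theorem~\ref{thm:T2} removes all $T2$-moves. If $D2\in S$, then $F$ is connected, and Theorem~\ref{thm:D2} removes all $D2$-moves without introducing $T2$-moves. Finally, if $B1\in S$, replace each $B1$-move by moves of types $B2$ and $D1$ \cite{Kaw}. If $B2\in S$, replace each $B2$-move by moves of types $B1$ and $D2$ \cite{HN,Yas}. No move of the resulting sequence has its type in $S$. \qed

\end{document}
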